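\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[An energy proof of approximate cloaking]{An energy proof of approximate cloaking for time-dependent Maxwell equations}
\author{Claude}
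\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Tran showed that the regularized transformation cloak has degree of visibility $\rho^3$ for Maxwell's equations in the time domain. We give a short proof of their theorem which involves no frequency analysis. An explicit comparison field and the energy inequality give the order $\rho^{3/2}$, and the same construction run backward in time doubles the exponent. The resulting estimate is pointwise, requires fewer derivatives of the current, and holds with or without a lossy layer.
\end{abstract}

\maketitle

\noindent{\bf Key words.} approximate cloaking, Maxwell's equations, small inclusion, energy estimate, duality.

\medskip
\noindent{\bf AMS subject classification.} 35B25, 35Q61, 78A45.

\section{Introduction and statements of results}

The cloaks of transformation optics go back to Pendry, Schurig, and Smith \cite{PSS} and Leonhardt \cite{Leo} and, for the conductivity equation, to Greenleaf, Lassas, and Uhlmann \cite{GLU}. The ideal cloak is singular. In the regularization of Kohn, Shen, Vogelius, and Weinstein \cite{KSVW}, the hidden region is the image of a ball of small radius $\rho$, and one asks how fast the device becomes invisible as $\rho\to0$. This amounts to estimating the effect of a small inclusion whose coefficients are unbounded in the limit.

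For acoustic waves in the time domain, this question was answered by Nguyen and Vogelius \cite{NV12}. For electromagnetic waves, Nguyen and Tran obtained the rate $\rho^3$, first at a fixed frequency \cite{NT1} and then in the time domain \cite{NT}; see also the survey \cite{NVs}. The proof in \cite{NT}, the only one known to us, takes the Fourier transform in time. It establishes the radiation condition for the transformed fields and treats three ranges of frequencies separately, by compactness arguments, Morawetz multipliers, and trace estimates in negative Sobolev spaces. A lossy layer is used in each range. The purpose of this paper is to derive the theorem directly from the energy inequality and the retarded potential formula.

We first fix the notation. The open ball of $\R^3$ with center $0$ and radius $r$ is $B_r$, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the scalar product and the norm of $L^2=L^2(\R^3)$, for real vector-valued functions. A {\it medium} is a triple $(\eps,\mu,\sigma)$ of bounded measurable functions on $\R^3$, where $\eps,\mu$ are real, symmetric, uniformly elliptic matrices and $\sigma\ge0$ is a scalar. For $u=(\EE,\HH)$, set
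\[
Au=(\nabla\times\HH,-\nabla\times\EE),\qquad Mu=(\eps\EE,\mu\HH),\qquad \Sigma u=(\sigma\EE,0).
\]
Integration by parts gives
\begin{equation}\label{skew}
\langle Au,\varphi\rangle=-\langle u,A\varphi\rangle\quad\mbox{for } u,\varphi\in X:=[H(\curl,\R^3)]^2 .
\end{equation}
Maxwell's equations with zero initial data read
\begin{equation}\label{max}
M\partial_tu+\Sigma u-Au=f,\qquad u=0\mbox{ for } t\le0,
\end{equation}
and a current $\JJ$ corresponds to $f=(-\JJ,0)$. Sources are always extended by $0$ for $t<0$.

\begin{definition}
Let $f\in L^1_{\loc}([0,\infty);L^2)$. We call $u\in L^\infty_{\loc}([0,\infty);L^2)$ a weak solution of \eqref{max}, or the {\it field generated by $f$}, if
\begin{equation}\label{weak}
\langle Mu(t),\varphi\rangle=\int_0^t\big(\langle f-\Sigma u,\varphi\rangle-\langle u,A\varphi\rangle\big)\,ds\quad\mbox{for } t>0,\ \varphi\in X .
\end{equation}
When the medium is $(I,I,0)$, we speak of the {\it free field}.
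\end{definition}

The following well-posedness result is classical; see, e.g., \cite[Theorem 3.1]{NVi}.

\begin{proposition}\label{pro-wp}
Problem \eqref{max} has a unique weak solution, and $\|u(t)\|\le C_M\int_0^t\|f(s)\|\,ds$, where $C_M$ depends only on the ellipticity of $\eps$ and $\mu$.
\end{proposition}

The constant $C_M$ will not enter our estimates. Suppose that $f$ is smooth on $\R\times\R^3$ and vanishes for $t\le0$ and for large $|x|$. Applying Proposition~\ref{pro-wp} to difference quotients and using the equation, one sees that $u\in C^\infty(\R;X)$ and that $\partial_t^ku$ is generated by $\partial_t^kf$. In the same way, the free field is smooth in $(t,x)$.

We turn to the cloak. For $0<\rho<1$, let $F_\rho$ be the bi-Lipschitz map of $\R^3$ which equals $x/\rho$ in $B_\rho$, equals $x$ outside $B_2$, and is given by
\[
F_\rho(x)=\frac{2-2\rho+|x|}{2-\rho}\,\frac{x}{|x|}\quad\mbox{in } B_2\setminus B_\rho .
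\]
Write ${F_\rho}_*I=(DF_\rho DF_\rho^T/\det DF_\rho)\circ F_\rho^{-1}$. The medium studied in \cite{NT} is
\begin{equation}\label{cloak}
(\eps_c,\mu_c,\sigma_c)=
\begin{cases}
(I,I,0)&\mbox{in }\R^3\setminus B_2,\\
({F_\rho}_*I,{F_\rho}_*I,0)&\mbox{in }B_2\setminus B_1,\\
(I,I,1)&\mbox{in }B_1\setminus B_{1/2},\\
(\eps_O,\mu_O,0)&\mbox{in }B_{1/2},
\end{cases}
\end{equation}
where the object $(\eps_O,\mu_O)$ is any pair of bounded, symmetric, uniformly elliptic matrices. Given a current $\JJ$, let $(\EE_c,\HH_c)$ be the field that it generates in this medium, and let $(\EE,\HH)$ be its free field. The pull-back of a vector field $e$ by a map $G$ is
\[
G^*e=DG^T\,(e\circ G).
\]
This operation, like $\dive$ and multiplication by a $3\times3$ matrix, is applied to each member of a pair.

Our result is the following.

\begin{theorem}\label{thm}
Let $0<\rho<1$, $T>0$, $R_0>2$, and let $\JJ\in H^7(\R;L^2)$ with $\supp\JJ\subset[0,\infty)\times(B_{R_0}\setminus B_2)$. For every $K\subset\subset\R^3\setminus\bar B_1$,
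\begin{equation}\label{main}
\|(\EE_c,\HH_c)-(F_\rho^{-1})^*(\EE,\HH)\|_{L^\infty((0,T)\times K)}\le CT\rho^3\|\JJ\|_{H^7((0,\infty);L^2)},
\end{equation}
where $C$ depends only on $K$ and $R_0$. In particular, if $K\subset\R^3\setminus B_2$, then
\begin{equation}\label{main-NT}
\|(\EE_c,\HH_c)-(\EE,\HH)\|_{L^\infty((0,T);L^2(K))}\le CT\rho^3\|\JJ\|_{H^{11}((0,\infty);L^2)} .
\end{equation}
\end{theorem}

\begin{remark}\label{rem-form}
Estimate \eqref{main-NT} is \cite[Theorem 1.1]{NT}. We have made explicit two conditions which are used in the proof there but are not displayed in the statement.
\begin{enumerate}
\item[i)] The statement in \cite{NT} allows any $K\subset\subset\R^3\setminus\bar B_1$ in \eqref{main-NT}, while the estimates behind it are established outside $B_2$. Inside the shell $B_2\setminus\bar B_1$, the free field has to be transported by $F_\rho$, as in \eqref{main} and in \cite{NT1}.
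\item[ii)] The regularity in time is that of the extension of $\JJ$ by zero. The proof in \cite{NT} indeed ends with the norm of $H^{11}(\R;L^2)$.
\end{enumerate}
Neither condition can be dropped: Appendix~\ref{app} shows that \eqref{main-NT} would then be false.
\end{remark}

\begin{remark}
The assumptions of \cite{NT} that $\dive\JJ=0$ and that $\eps_O,\mu_O$ are piecewise $C^1$ are not needed. Nor is the lossy layer: the proof applies, with the same constant, to an arbitrary medium in $B_1$.
\end{remark}

Here is the idea. After the usual change of variables, the medium differs from $(I,I,0)$ only in $B_\rho$. We pull the free field back by a map which collapses $B_\rho$ to the origin. The new field vanishes in $B_\rho$, so it does not see the inclusion. It solves the equations up to an error which is bounded independently of $\rho$ and lives on a set of volume $O(\rho^3)$. By the energy inequality, it is within $O(\rho^{3/2})$ of the true field. Testing the difference against a backward field of the same kind produces a second factor $\rho^{3/2}$.

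These ingredients have precedents. The pulled-back field is a smooth version, at scale $\rho$, of the field of the ideal cloak \cite{PSS}. Comparison with a field that vanishes in the inclusion is used for the Helmholtz equation in \cite{Ng10}, following \cite{NV09}; there the comparison field solves an exterior Dirichlet problem. Improving an energy estimate through an adjoint problem is the Aubin--Nitsche argument. It was applied to conductivity inclusions of small volume by Capdeboscq and Vogelius \cite{CV}, and to high contrasts by Capdeboscq and Ong \cite{CO}.

Section~\ref{sec-time} treats the small inclusion, and Theorem~\ref{thm} is deduced in Section~\ref{sec-proof}. The appendix only justifies Remark~\ref{rem-form} and is not used in the proof.

\section{Time domain analysis}\label{sec-time}

In this section $0<\rho<1$, $0<d<1$, $R>2$, and $T>0$, and $C$ stands for constants depending only on $d$ and $R$. Set
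\[
D=B_{(1+d/2)\rho}\quad\mbox{and}\quad S=\{x\in\R^3:\ \rho+d<|x|<R\}.
\]
Let $\FF$ be the space of smooth functions $f:\R\times\R^3\to\R^6$ which vanish outside $(0,\infty)\times S$, and write
\[
N_m(f)=\sum_{k=0}^m\|\partial_t^kf\|_{L^1((0,T)\times S)} .
\]
Our aim is the following estimate, which is uniform with respect to the contents of $B_\rho$.

\begin{proposition}\label{pro-small}
Consider a medium equal to $(I,I,0)$ outside $B_\rho$. Let $u_\rho$ be the field generated in it by $f\in\FF$, and let $u$ be the free field generated by $f$. Then
\[
\|u_\rho-u\|_{L^\infty((0,T)\times S)}\le C\rho^3N_6(f).
\]
\end{proposition}

\subsection{Some useful lemmas}

We start with the standard identity behind transformation optics. The adjugate matrix $\adj DG$ has columns $\nabla G_2\times\nabla G_3$, $\nabla G_3\times\nabla G_1$, $\nabla G_1\times\nabla G_2$. It equals $(\det DG)DG^{-1}$ when $DG$ is invertible.

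\begin{lemma}\label{lem-curl}
The identity
\begin{equation}\label{curl}
\nabla\times(G^*e)=(\adj DG)\,(\nabla\times e)\circ G
\end{equation}
holds if $G,e:\R^3\to\R^3$ are smooth. It also holds if $G$ is a bi-Lipschitz map of $\R^3$ and $e\in H(\curl,\R^3)$.
\end{lemma}

\begin{proof}
In the smooth case, the curl of $G^*e=\sum_j(e_j\circ G)\nabla G_j$ is $\sum_{i,j}(\partial_ie_j\circ G)\,\nabla G_i\times\nabla G_j$, which is \eqref{curl}. Mollifying $G$ extends the identity to Lipschitz $G$ and $e\in C_c^\infty$. If $G$ is bi-Lipschitz, composition with $G$ is bounded on $L^2$, and we conclude by the density of $C_c^\infty$ in $H(\curl,\R^3)$.
\end{proof}

Next we bound the free field near the inclusion.

\begin{lemma}\label{lem-free}
The free field $u$ generated by $f\in\FF$ satisfies
\[
\int_0^T\|\partial_tu(t)\|_{L^\infty(D)}\,dt\le CN_3(f).
\]
\end{lemma}

\begin{proof}
Apply $\partial_t(\partial_t+A)$ to $(\partial_t-A)u=f$. Since $A^2=\Delta-\nabla\dive$ and $\partial_t\dive u=\dive f$, we get
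\[
(\partial_t^2-\Delta)\partial_tu=(\partial_t^2+\partial_tA-\nabla\dive)f .
\]
As $u$ vanishes for $t\le0$, the retarded potential formula gives
\[
\partial_tu(t,x)=(\partial_t^2+\partial_tA-\nabla\dive)\int_S\frac{f(t-|x-y|,y)}{4\pi|x-y|}\,dy .
\]
For $x\in D$ and $y\in S$ we have $d/2\le|x-y|\le R+2$. Differentiating under the integral sign, we obtain, for $x\in D$,
\[
|\partial_tu(t,x)|\le C\sum_{k=0}^2\int_S|\partial_t^kf(t-|x-y|,y)|\,dy\le C\sum_{k=0}^3\int_{t-R-2}^t\int_S|\partial_t^kf(s,y)|\,dy\,ds .
\]
The second inequality uses $\sup_I|a|\le\int_I(|a|+|a'|)$, valid on intervals $I$ of length at least $1$. It remains to integrate over $t\in(0,T)$.
\end{proof}

The comparison field is provided by the next lemma.

\begin{lemma}\label{lem-comp}
Let $u$ be the free field generated by $f\in\FF$. There is a smooth field $v$, equal to $0$ in $B_\rho$ and for $t\le0$, and equal to $u$ outside $D$, such that $r:=(\partial_t-A)v-f$ vanishes outside $D\setminus B_\rho$ and
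\begin{equation}\label{vr}
\sup_{0\le t\le T}\|v(t)\|_{L^2(D)}+\int_0^T\|r(t)\|\,dt\le C\rho^{3/2}N_3(f).
\end{equation}
\end{lemma}

\begin{proof}
Fix a smooth $\eta:\R^3\to[0,1]$ with $\eta=0$ in $B_1$ and $\eta=1$ outside $B_{1+d/4}$. Define
\[
G(x)=\eta(x/\rho)\,x\quad\mbox{and}\quad v=G^*u .
\]
Then $G(D)\subset D$, and $DG=\eta(x/\rho)I+(x/\rho)\otimes\nabla\eta(x/\rho)$ satisfies $|DG|\le C$. In $B_\rho$ we have $DG=0$ and $f=0$, so $v=r=0$. In a neighborhood of $\R^3\setminus D$ the map $G$ is the identity, so $v=u$ and $r=0$. In $D$ we have $f=0$ and $Au=\partial_tu$, so Lemma~\ref{lem-curl} yields
\[
r=(DG^T-\adj DG)\,(\partial_tu)\circ G .
\]
Hence, for $x\in D$ and $0\le t\le T$,
\[
|r(t,x)|\le C\|\partial_tu(t)\|_{L^\infty(D)}\quad\mbox{and}\quad|v(t,x)|\le C\|u(t)\|_{L^\infty(D)}\le C\int_0^T\|\partial_tu(s)\|_{L^\infty(D)}\,ds .
\]
Since $|D|\le C\rho^3$, estimate \eqref{vr} follows from Lemma~\ref{lem-free}.
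\end{proof}

\subsection{Proof of Proposition \ref{pro-small}}

Let $v$ and $r$ be given by Lemma~\ref{lem-comp}, and set $w=u_\rho-v$. Then $w\in C^\infty(\R;X)$, $w(0)=0$, and $w=u_\rho-u$ in $S$. Since $v$ vanishes in $B_\rho$, we have $Mv=v$ and $\Sigma v=0$. Therefore
\begin{equation}\label{eq-w}
M\partial_tw+\Sigma w-Aw=-r .
\end{equation}

\medskip\noindent{\it Step 1: the energy estimate.}
Multiply \eqref{eq-w} by $w$. By \eqref{skew}, and because $\Sigma\ge0$ and $r=0$ in $B_\rho$,
\[
\frac12\frac{d}{dt}\langle Mw,w\rangle\le\|r\|\,\|w\|_{L^2(\R^3\setminus B_\rho)}\le\|r\|\,\langle Mw,w\rangle^{1/2}.
\]
Integrating this inequality and using \eqref{vr}, we find, for $0\le t\le T$,
\begin{equation}\label{energy}
\|w(t)\|_{L^2(\R^3\setminus B_\rho)}\le\langle Mw(t),w(t)\rangle^{1/2}\le\int_0^T\|r(s)\|\,ds\le C\rho^{3/2}N_3(f).
\end{equation}

\medskip\noindent{\it Step 2: duality.}
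Let $g=(g_1,g_2)$ be smooth and vanish outside $(-\infty,T)\times S$. Apply Lemma~\ref{lem-comp} to the source $(-g_1,g_2)(T-t,x)$, which belongs to $\FF$. Call the resulting field $(\tilde v_1,\tilde v_2)$, and set $\psi(t,x)=(\tilde v_1,-\tilde v_2)(T-t,x)$. Then $\psi$ vanishes in $B_\rho$ and at $t=T$, the function $q:=(\partial_t-A)\psi-g$ vanishes outside $D\setminus B_\rho$, and
\begin{equation}\label{psiq}
\sup_{0\le t\le T}\|\psi(t)\|_{L^2(D)}+\int_0^T\|q(t)\|\,dt\le C\rho^{3/2}N_3(g).
\end{equation}
Wherever $\psi\neq0$, equation \eqref{eq-w} reads $\partial_tw=Aw-r$. Thus, by \eqref{skew},
\[
\frac{d}{dt}\langle w,\psi\rangle=\langle Aw-r,\psi\rangle+\langle w,A\psi+g+q\rangle=\langle u_\rho-u,g\rangle-\langle r,\psi\rangle+\langle w,q\rangle .
\]
The left-hand side has integral zero over $(0,T)$. Both $r$ and $q$ vanish outside $D\setminus B_\rho$, so \eqref{vr}, \eqref{energy}, and \eqref{psiq} give
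\begin{equation}\label{dual}
\Big|\int_0^T\langle u_\rho-u,g\rangle\,dt\Big|\le\int_0^T\Big(\|r\|\,\|\psi\|_{L^2(D)}+\|w\|_{L^2(\R^3\setminus B_\rho)}\|q\|\Big)dt\le C\rho^3N_3(f)N_3(g).
\end{equation}

\medskip\noindent{\it Step 3: moving the derivatives from $g$ to $f$.}
The operator $Qh(t,x)=\int_0^\infty e^{-s}h(t+s,x)\,ds$ is a contraction of $L^1(\R\times S)$, and $\partial_tQ=Q-I$. Given $h\in[C_c^\infty((0,T)\times S)]^6$, set $g=Q^3h$. This function is admissible in Step 2, and
\[
(1-\partial_t)^3g=h,\qquad N_3(g)\le15\|h\|_{L^1((0,T)\times S)}.
\]
We integrate by parts in time. There are no boundary terms, because $u_\rho-u=0$ for $t\le0$ and $g=0$ for $t\ge T$. Estimate \eqref{dual}, applied to the source $(1+\partial_t)^3f\in\FF$, then yields
\[
\Big|\int_0^T\langle u_\rho-u,h\rangle\,dt\Big|=\Big|\int_0^T\langle(1+\partial_t)^3(u_\rho-u),g\rangle\,dt\Big|\le C\rho^3N_6(f)\,\|h\|_{L^1((0,T)\times S)} .
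\]
As $h$ is arbitrary, the proposition is proved. \qed

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

Write $F=F_\rho$, $f=(-\JJ,0)$, $u=(\EE,\HH)$, $u_c=(\EE_c,\HH_c)$, and $u_\rho=F^*u_c$. Let $M_c,\Sigma_c$ be associated with the medium \eqref{cloak}, and $M,\Sigma$ with the medium
\begin{equation}\label{incl}
(I,I,0)\ \mbox{ in }\R^3\setminus B_\rho,\qquad\rho^{-1}(\eps_c,\mu_c,\sigma_c)(\cdot/\rho)\ \mbox{ in }B_\rho .
\end{equation}
By Lemma~\ref{lem-curl}, $F^*$ is a bijection of $X$. For $\varphi\in X$, identity \eqref{curl} and the substitution $y=F(x)$ give
\[
\langle u_\rho,AF^*\varphi\rangle=\langle u_c,A\varphi\rangle,\qquad\langle Mu_\rho,F^*\varphi\rangle=\langle M_cu_c,\varphi\rangle,\qquad\langle\Sigma u_\rho,F^*\varphi\rangle=\langle\Sigma_cu_c,\varphi\rangle .
\]
Moreover $\langle f,F^*\varphi\rangle=\langle f,\varphi\rangle$, since $f=0$ in $B_2$. In view of \eqref{weak}, $u_\rho$ is the field generated by $f$ in the medium \eqref{incl}.

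Choose $0<d<1$ and $R>R_0$, depending only on $K$ and $R_0$, such that $K\subset\{1+d<|y|<R\}$. We claim that
\begin{equation}\label{claim}
\|u_\rho-u\|_{L^\infty((0,T)\times S)}\le CT\rho^3\|f\|_{H^7(\R;L^2)} .
\end{equation}
Let $f_n$ be the convolution of $f$ with a mollifier supported in $(0,1/n)\times B_{1/n}$. Since $\rho+d<2$ and $R>R_0$, we have $f_n\in\FF$ for large $n$. By the Cauchy--Schwarz inequality in $x$ and the Sobolev inequality in $t$,
\[
N_6(f_n)\le CT\sum_{k=0}^6\sup_{t\in\R}\|\partial_t^kf_n(t)\|\le CT\|f_n\|_{H^7(\R;L^2)}\le CT\|f\|_{H^7(\R;L^2)} .
\]
By Proposition~\ref{pro-small}, the two fields generated by $f_n$ satisfy the bound \eqref{claim}. By Proposition~\ref{pro-wp}, they converge to $u_\rho$ and $u$ in $L^\infty((0,T);L^2)$. This proves the claim.

Finally, $|F^{-1}(y)|=\rho+(2-\rho)(|y|-1)$ for $1\le|y|\le2$. Hence $F^{-1}(K)\subset S$, and $|D(F^{-1})|\le2$ outside $B_1$. Since
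\[
u_c-(F^{-1})^*u=(F^{-1})^*(u_\rho-u),
\]
estimate \eqref{main} follows from \eqref{claim}. It implies \eqref{main-NT} because $F$ is the identity outside $B_2$. \qed

\appendix

\section{On the two conditions in Remark \ref{rem-form}}\label{app}

In both examples, the current is divergence free and compactly supported, as required in \cite{NT}.

\subsection{Observation inside the shell}

Let $\JJ=a(t)b(|x|)\,x\times e_3$, where $a\in C_c^\infty(0,1)$ and $b\in C_c^\infty(2,3)$ are nonnegative and nonzero. Suppose that \eqref{main-NT} held for all $T\ge1$ and all $K\subset\subset B_2\setminus\bar B_1$. Comparing with \eqref{main} and letting $\rho\to0$, we would get
\[
(\EE,\HH)=\Phi^*(\EE,\HH)\ \mbox{ in }B_2\setminus\bar B_1,\quad\mbox{where }\Phi(y)=2(|y|-1)y/|y| .
\]
The symmetric matrix $D\Phi$ multiplies tangential vectors by $2(|y|-1)/|y|$. So the tangential components of the smooth fields $\EE,\HH$ would vanish on $\partial B_1$, and the energy identity in $B_1$ would force $\EE=\HH=0$ there. However, $\HH$ is the curl of the retarded potential of $\JJ$, whence
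\[
\int_0^\infty\HH(t,0)\cdot e_3\,dt=-\int_0^1a(t)\,dt\int_{\R^3}b(|y|)\frac{y_1^2+y_2^2}{4\pi|y|^3}\,dy\ne0 .
\]

\subsection{Currents switched on abruptly}

Take $\eps_O=\mu_O=I$, $T=7$, $R_0=4$, and $K=\bar B_4\setminus B_{5/2}$. Fix a nonzero $\beta\in C_c^\infty(B_{1/2})$, and $a\in C_c^\infty([0,7))$ with $a=1$ on $[0,6]$. For small $\rho$, set $\delta=\rho^{5/2}$ and
\[
h(x)=(\partial_2\beta,-\partial_1\beta,0)\Big(\frac{x_1}{\rho},\frac{x_2}{\rho},\frac{x_3+3}{\delta}\Big),\qquad\JJ=a(t)\,\nabla\times h\ \mbox{ for }t>0 .
\]
Then $\dive h=0$, and $h$ is supported in $Z=\{|(x_1,x_2)|\le\rho/2,\ |x_3+3|\le\delta/2\}$. The right-hand side of \eqref{main-NT} is at most $C\rho^3\delta^{-1}\|h\|=C\rho^{1/2}\|h\|$. We show that the left-hand side is at least $(\frac12-o(1))\|h\|$ as $\rho\to0$. The fields are continuous in time with values in $L^2$, so it suffices to compare them at $t=6$ on $Z'=Z+6e_3\subset K$. In the notation of Section~\ref{sec-proof}, $u-(0,h)$ and $u_\rho-(0,h)$ solve the equations without source for $0<t<6$, with initial value $(0,-h)$.

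For the free field, this gives $\HH(6)=h-\cos(6\sqrt{-\Delta})h$. In the rescaled Fourier variable $\zeta=(\rho\xi_1,\rho\xi_2,\delta\xi_3)$, one has $0\le|\xi|-|\xi_3|\le\rho^{1/2}(\zeta_1^2+\zeta_2^2)/|\zeta_3|$. By Plancherel's theorem and dominated convergence in $\zeta$,
\[
\Big\|\cos(6\sqrt{-\Delta})h-\tfrac12h(\cdot+6e_3)-\tfrac12h(\cdot-6e_3)\Big\|=o(\|h\|).
\]
Hence $\|\HH(6)\|_{L^2(Z')}\ge(\frac12-o(1))\|h\|$.

In the medium \eqref{incl}, the speed of propagation is $\rho$ in $B_\rho$ and $1$ elsewhere. A path from $Z$ to $Z'$ which meets $B_{3\rho/4}$ has length at least $\rho/2$ inside $B_\rho$, so its travel time is at least $6-\delta+(1-\rho)/2$. Any other path crosses the plane $x_3=0$ at distance at least $3\rho/4$ from the origin, so its length is at least $2\big((3-\delta/2)^2+\rho^2/16\big)^{1/2}$. Both numbers exceed $6$ for small $\rho$. By the finite speed of propagation, $\HH_c(6)=0$ on $Z'$. Thus \eqref{main-NT} fails for these currents.

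\end{document}
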